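\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\Ec}{E^{\mathrm c}}
\newcommand{\Eh}{E^{\mathrm h}}

\begin{document}

\title{A short proof of the Mueller--Ho conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mueller--Ho conjecture describes the minimizers of
$\theta(1;z)+\alpha J(z;a,b)$, the energy of the vortex lattices in a
two-component Bose gas. As $\alpha$ runs from $0$ to $1$, the optimal
lattice is triangular, rhombic, square and rectangular in turn. Luo and
Wei proved this by interval arithmetic combined with their earlier
classification of centered configurations. We give a proof that uses
neither and can be checked with a pocket calculator. The main step shows
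that, near the triangular lattice, the energy is bounded below by the
contribution of the six shortest vectors, with no loss at the triangular
minimizer.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the main results}

A point $z=x+iy$ of the upper half-plane $\mathbb H$ determines the lattice
$y^{-1/2}(\Z+z\Z)$ of unit covolume. Its theta function is
\[
 \theta(s;z)=\sum_{m,n\in\Z}e^{-\pi sQ_{m,n}},\qquad
 Q_{m,n}=\frac{|mz-n|^2}{y}.
\]
The triangular lattice corresponds to $\rho=e^{i\pi/3}$.

\begin{thmA}[Montgomery \cite{Mon}]
For every $s>0$ we have $\theta(s;z)\ge\theta(s;\rho)$. Equality holds only
on the orbit of $\rho$ under the modular group.
\end{thmA}

In a rotating two-component Bose gas, the components carry two copies of one
vortex lattice, displaced by a vector with coordinates $(a,b)$. Mueller and
Ho \cite{MH} arrived at the energy
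\[
 E_\alpha(z;a,b)=\theta(1;z)+\alpha J(z;a,b),\qquad
 J(z;a,b)=\sum_{m,n\in\Z}e^{-\pi Q_{m,n}}\cos2\pi(ma+nb),
\]
and predicted its minimizers numerically. The function $J(z;\cdot)$ is a heat
kernel on a flat torus. See B\'etermin, Faulhuber and Steinerberger
\cite{BFS} for its minimum, and Chen, Long and Zhang \cite{CLZ} for its
critical points.

Luo and Wei \cite{LW1} classified the minimizers under the restriction
$(a,b)=(1/2,1/2)$, the \emph{centered} case. In \cite{LW2} they removed the
restriction, by interval arithmetic on subdivisions of regions in two and
four variables, and obtained the theorem below. We write
\[
 \Ec_\alpha(z)=E_\alpha(z;1/2,1/2),\qquad
 \Eh_\alpha=E_\alpha(\rho;1/3,1/3).
\]

\begin{theorem}\label{thm:main}
There are thresholds $0<\alpha_a<\alpha_b<\alpha_c<1$ such that, up to the
symmetries \eqref{eq:sym}, the minimizers of $E_\alpha$ on
$\mathbb H\times\R^2$ are exactly
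\[
\begin{cases}
 (\rho;1/3,1/3), & 0<\alpha<\alpha_a,\\
 (\rho;1/3,1/3)\ \text{and}\ (e^{i\varphi_{\alpha_a}};1/2,1/2),
    & \alpha=\alpha_a,\\
 (e^{i\varphi_\alpha};1/2,1/2), & \alpha_a<\alpha<\alpha_b,\\
 (i;1/2,1/2), & \alpha_b\le\alpha\le\alpha_c,\\
 (iy_\alpha;1/2,1/2), & \alpha_c<\alpha\le1.
\end{cases}
\]
For $\alpha=0$ the lattice is triangular and the displacement is arbitrary.
The parameters are determined as follows.
\begin{enumerate}
\item $\alpha_b=-\theta_{xx}(1;i)/J_{xx}(i;1/2,1/2)$ and
 $\alpha_c=-\theta_{yy}(1;i)/J_{yy}(i;1/2,1/2)$.
\item For $0<\alpha<\alpha_b$, $\varphi_\alpha$ is the only zero of
 $\frac d{d\varphi}\Ec_\alpha(e^{i\varphi})$ in $(\pi/3,\pi/2)$. It is
 strictly increasing in $\alpha$.
\item For $\alpha_c<\alpha\le1$, $y_\alpha$ is the only zero of
 $\frac d{dy}\Ec_\alpha(iy)$ in $(1,\sqrt3]$. It is strictly increasing in
 $\alpha$, and $y_1=\sqrt3$.
\item $\alpha_a$ is the only solution in $(0,1]$ of
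 $\Eh_\alpha=\min_{\pi/3\le\varphi\le\pi/2}\Ec_\alpha(e^{i\varphi})$.
\end{enumerate}
Numerically, $\alpha_a=0.172356\ldots$, $\alpha_b=0.373215\ldots$,
$\alpha_c=0.925649\ldots$ and $\varphi_{\alpha_a}=1.185955\ldots$.
\end{theorem}

We give a short proof of Theorem~\ref{thm:main}. Apart from classical
identities and inequalities, it quotes only Theorem~A. In particular, the
centered phases are derived here and are not taken from \cite{LW1}.

\subsection{Outline of the proof and organization}

For $\alpha\ge2/3$, a comparison at fixed $y$ shows that minimizers are
centered rectangles. The square is then optimal at $\alpha=2/3$, and this
forces $y<1.13$ for all smaller $\alpha$.

For $\alpha\le3/8$ we use three numbers $X_1\ge X_2\ge X_3$ attached to the
lattice, and the ratio $k=(X_2+X_3)/X_1$. If $k\le0.98$, a minimizer is
centered and rhombic. If $k\ge0.98$, the energy is bounded below in terms of
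\[
 \Phi_\alpha=2(X_1X_2+X_2X_3+X_3X_1)-\alpha(X_1^2+X_2^2+X_3^2),
\]
and only the triangular configuration survives. The bound rests on the
factorization of $\xi_1^3+\xi_2^3+\xi_3^3-3\xi_1\xi_2\xi_3$ for the second
shell of lattice vectors, and on the inequality of arithmetic and geometric
means (AM--GM) for all later shells. It replaces the localization, the
Hessian estimates and the subdivisions of \cite{LW2}.

The square is optimal at both $\alpha=3/8$ and $\alpha=2/3$, hence also in
between. The two remaining one-variable problems, for rhombi and for
rectangles, are solved together by one convexity lemma.

Several ideas come from Luo and Wei. The identity \eqref{eq:centered} is from
\cite{LW1}. From \cite{LW2} we take the parity splitting in
Lemma~\ref{lem:center}, the completion of the square in the first shell, the
test point $(3+i\sqrt{55})/8$, and the use of concavity in $\alpha$.
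Theorem~\ref{thm:rect} is a weaker form of \cite[Lemma~5.1]{LW2}, proved by
the same method without case distinctions. The coordinates $p_j$ below are
Selling's classical parameters; see Conway and Sloane \cite{CS}.

Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:cen} and
\ref{sec:tri} treat the centered and the triangular configurations.
Section~\ref{sec:rect} treats large $\alpha$ and finishes the proof.
Appendix~\ref{app} lists the numerical values that we use.

\section{Preliminaries: reduction and Selling parameters}\label{sec:pre}

The energy is $\Z^2$-periodic in $(a,b)$. Changing the summation indices gives
\begin{equation}\label{eq:sym}
\begin{aligned}
 E_\alpha(z;a,b)&=E_\alpha(z+1;a-b,b)=E_\alpha(-1/z;-b,a)\\
 &=E_\alpha(-\bar z;a,-b)=E_\alpha(z;-a,-b).
\end{aligned}
\end{equation}
We may therefore assume that $z$ is \emph{reduced}, meaning $0\le x\le1/2$ and
$|z|\ge1$. Then $y\ge\sqrt3/2$. Separating the terms with $m+n$ even gives
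\begin{equation}\label{eq:centered}
 \Ec_\alpha(z)=(1-\alpha)\,\theta(1;z)
 +2\alpha\,\theta\Bigl(2;\frac{z+1}2\Bigr).
\end{equation}

Put $r=e^{-\pi y}$ and $\vartheta(y;t)=\sum_{n\in\Z}r^{n^2}e^{2\pi int}$.
Poisson summation gives
\begin{equation}\label{eq:poisson}
 J(z;a,b)=\sqrt y\sum_{n\in\Z}e^{-\pi y(n+b)^2}\,
 \vartheta\bigl(y;a+x(n+b)\bigr).
\end{equation}
Jacobi's product
$\vartheta(y;t)=\prod_{n\ge1}(1-r^{2n})[(1-r^{2n-1})^2+4r^{2n-1}\cos^2\pi t]$
shows that, for all $y>0$,
\begin{equation}\label{eq:jacobi}
 \vartheta(y;t)\ge\vartheta(y;1/2)\,(1+4r\cos^2\pi t)>0.
\end{equation}
Hence $E_\alpha\ge\theta(1;z)=J(z;0,0)\ge\sqrt y$, and the minimum of
$E_\alpha$ is attained for every $\alpha\in[0,1]$.

\begin{lemma}\label{lem:theta}
For $y\ge\sqrt3/2$,
\begin{equation}\label{eq:shear}
 \theta(1;iy)-\theta(1;z)\le8.1\sqrt y\,r^2\sin^2\pi x.
\end{equation}
For $y\ge1.13$, the function $\theta(1;iy)$ is strictly increasing, and
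$\theta(1;z)>\theta(1;i)$.
\end{lemma}

\begin{proof}
By \eqref{eq:poisson}, the left side of \eqref{eq:shear} equals
$8\sqrt y\sum_{m,n\ge1}r^{m^2+n^2}\sin^2(\pi mnx)$. Now use
$|\sin\pi mnx|\le mn|\sin\pi x|$ and $\sum_{n\ge1}n^2r^{n^2}\le1.002\,r$.

The logarithmic derivative of $\theta(1;iy)=\sqrt y\,\vartheta(y;0)^2$ is at
least $1/(2y)-4.01\pi r$, which is positive for $y\ge1.13$. As
$\sqrt y\,r^2$ decreases, \eqref{eq:shear} bounds $\theta(1;z)$ below by the
value of $\sqrt y\,[(1+2r)^2-8.1r^2]$ at $y=1.13$. This value exceeds
$1.181>\theta(1;i)$.
\end{proof}

For reduced $z$, define
\[
 p=(p_1,p_2,p_3)=\frac1y\,(x,\ 1-x,\ |z|^2-x),\qquad
 X_j=e^{-\pi p_j},\qquad k=\frac{X_2+X_3}{X_1}.
\]
Then $0\le p_1\le p_2\le p_3$ and $p_1p_2+p_2p_3+p_3p_1=1$. With
$\m=(n-m,-n,m)$ and $\tau=2\pi(0,-b,a)$, the energy takes the symmetric form
\begin{equation}\label{eq:selling}
 E_\alpha=\sum_{\substack{\m\in\Z^3\\ m_1+m_2+m_3=0}}
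 X_1^{m_1^2}X_2^{m_2^2}X_3^{m_3^2}\,
 \bigl(1+\alpha\cos\langle\m,\tau\rangle\bigr).
\end{equation}
The terms $(m,n)=(0,1)$, $(1,0)$, $(1,1)$, $(1,-1)$ have Gaussian factors
\[
 A:=X_1X_2=e^{-\pi/y},\quad B:=X_1X_3=e^{-\pi|z|^2/y},\quad
 X_2X_3,\quad X_1^4X_2X_3.
\]
Since $B\le\min\{A,e^{-\pi}\}$,
\begin{equation}\label{eq:AB}
 A<1/16,\qquad kX_1^2=A+B<0.106\qquad\text{if }y\le1.13.
\end{equation}
Finally, put $\nu=m^2+n^2-|mn|$. From $2x\le1$ we get
$e^{-\pi Q_{m,n}}\le B^{m^2}A^{n^2-|mn|}$, so
\begin{equation}\label{eq:tail}
 e^{-\pi Q_{m,n}}\le A^\nu,\qquad\text{and}\qquad
 e^{-\pi Q_{m,n}}\le BA^{\nu-1}\ \text{ if }m\ne0.
\end{equation}

\section{Comparisons with $E_\alpha(z;1/2,1/2)$}\label{sec:cen}

This section reduces the case $k\le0.98$ to centered rhombi. It then solves
the centered problem on the unit circle and on the imaginary axis.

\begin{theorem}\label{thm:arc}
Let $0<\alpha\le3/8$. If a minimizer of $E_\alpha$ has reduced $z$ with
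$y\le1.13$ and $k\le0.98$, then it is centered and $|z|=1$.
\end{theorem}

\begin{theorem}\label{thm:curves}
Let $0<\alpha\le1$, and define $\alpha_b,\alpha_c$ by
Theorem~\ref{thm:main}(1). Then statements (2) and (3) of
Theorem~\ref{thm:main} hold, and $\varphi_\alpha\to\pi/3$ as $\alpha\to0$.
Moreover:
\begin{enumerate}
\item[(i)] On $[\pi/3,\pi/2]$, the only minimizer of
 $\Ec_\alpha(e^{i\varphi})$ is $\varphi_\alpha$ if $\alpha<\alpha_b$, and
 $\pi/2$ otherwise.
\item[(ii)] On $[1,\infty)$, the only minimizer of $\Ec_\alpha(iy)$ is
 $y_\alpha$ if $\alpha>\alpha_c$, and $1$ otherwise.
\end{enumerate}
\end{theorem}

We begin with the displacement.

\begin{lemma}\label{lem:center}
Let $z$ be reduced, with $y\le1.13$ and $k\le0.98$. Then $k(1+X_1^4)<0.992$,
and $J(z;\cdot)$ is minimal only at $(1/2,1/2)$ modulo $\Z^2$.
\end{lemma}

\begin{proof}
The first claim is clear if $k\le1/4$, because $X_1\le1$. Otherwise
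\eqref{eq:AB} gives $k(1+X_1^4)\le k+0.0113/k\le0.98+0.0113/0.98<0.992$.

Put $\phi=2\pi(a-\frac12)$, $\psi=2\pi(b-\frac12)$ and
$U=B(1-\cos\phi)+A(1-\cos\psi)$. Then
\[
 J(z;a,b)-J(z;\tfrac12,\tfrac12)
 =\sum_{m,n}(-1)^{m+n+1}e^{-\pi Q_{m,n}}\bigl(1-\cos(m\phi+n\psi)\bigr).
\]
The terms with $m+n$ odd are nonnegative, and $(\pm1,0),(0,\pm1)$ contribute
$2U$. For the even terms, the triangle and Cauchy--Schwarz inequalities give
\[
 1-\cos(m\phi+n\psi)
 \le\bigl(|m|\sqrt{1-\cos\phi}+|n|\sqrt{1-\cos\psi}\bigr)^2
 \le\Bigl(\frac{m^2}B+\frac{n^2}A\Bigr)U.
\]
Thus the four terms $(\pm1,\pm1)$ subtract at most $2k(1+X_1^4)U$. By
\eqref{eq:tail}, the other even terms subtract at most
\[
 U\sum(m^2+n^2)A^{\nu-1}\le U(48\cdot16^{-3}+80\cdot16^{-6}+\cdots)
 \le0.012\,U.
\]
The difference is therefore at least $0.004\,U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
The minimizer is centered by Lemma~\ref{lem:center}. Put $\ell=1/y$,
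$\ell'=|z|^2/y$, and suppose that $\Delta=\ell'-\ell>0$. Since
$Q_{m,n}=\ell'm^2+\ell n^2-2p_1mn$, minimality gives
\[
 0=\frac1\pi\frac d{ds}\Ec_\alpha(e^sz)\Big|_{s=0}
 =\sum_{m,n}\bigl(1+\alpha(-1)^{m+n}\bigr)e^{-\pi Q_{m,n}}(\ell n^2-\ell'm^2).
\]
For $|n|>|m|$, pair $(m,n)$ with $(n,m)$. The pairs with $m=0$ are
nonnegative, because $\pi\ell>2.78$. By Jensen's inequality, the two pairs
with $m=0$, $n=\pm1$ give
\[
 2(1-\alpha)\int_\ell^{\ell'}(\pi t-1)e^{-\pi t}\,dt
 \ge3.56(1-\alpha)\Delta\sqrt{AB}.
\]
The terms $(\pm1,\pm1)$ give $-2(1+\alpha)\Delta X_2X_3(1+X_1^4)$. This is at
least $-(1+\alpha)\Delta\sqrt{AB}$, by Lemma~\ref{lem:center} and
$2X_2X_3\le k\sqrt{AB}$.

Since $Q_{n,m}\ge Q_{m,n}$ for $|n|\ge|m|$, each remaining pair, and each
remaining term with $|m|=|n|$, is at least
$-(1+\alpha)\Delta(m^2+n^2)e^{-\pi Q_{m,n}}$. By \eqref{eq:tail}, their sum is
at least
\[
 -(1+\alpha)\Delta B\,(20\cdot16^{-2}+32\cdot16^{-3}+\cdots)
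 \ge-0.1(1+\alpha)\Delta\sqrt{AB}.
\]
But $3.56(1-\alpha)>1.1(1+\alpha)$, a contradiction. Hence $|z|=1$.
\end{proof}

We now turn to the two curves. Let $0\le s\le\frac12\log3$ and
$u=\cosh s\in[1,2/\sqrt3]$. Parametrize the \emph{axis} by $z=ie^s$, and the
\emph{arc} by $z=e^{i\varphi}$ with $\cos\varphi=\tanh s$. On both curves,
\[
 \pi Q_{m,n}=g(M^2e^s+N^2e^{-s}),
\]
where $g=\pi$, $(M,N)=(m,n)$ on the axis, and $g=\pi/2$, $(M,N)=(m-n,m+n)$ on
the arc. The weight $w=1+\alpha(-1)^{m+n}$ is unchanged by swapping $M,N$ or
changing their signs. Hence
\begin{gather*}
 \Ec_\alpha=\sum_{M,N}w\,h_{M,N}(u),\qquad h_{M,N}=e^{-cu}\cosh(d\sinh s),\\
 c=g(M^2+N^2),\qquad d=g|M^2-N^2|.
\end{gather*}

\begin{lemma}\label{lem:convex}
On either curve, and for every $\alpha\in[0,1]$, the function
$F_\alpha(u)=e^{2gu}\partial_u\Ec_\alpha$ is strictly increasing on
$[1,2/\sqrt3]$.
\end{lemma}

\begin{proof}
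Let $\mathcal D=\partial_u^2+2g\partial_u$. We must show that
$\mathcal D\Ec_\alpha>0$ for $s>0$. Consider $h=h_{M,N}$ with $M\ge N\ge0$. If
$M=N$, then $\mathcal Dh=c(c-2g)h\ge0$. Otherwise put $\zeta=d\sinh s$,
$\kappa=\coth s$ and $\mathcal L=\coth\zeta-1/\zeta$. Differentiating,
\[
 e^{cu}\mathcal Dh=(c^2-2gc+d^2)\cosh\zeta-2(c-g)d\kappa\sinh\zeta
 +d^2(\kappa^2-1)\mathcal L\sinh\zeta.
\]
Because $c-d=2gN^2$, we have $(c-d)(c-d-2g)\ge0$, that is,
$c^2-2gc+d^2\ge2(c-g)d\ge0$. Also $\mathcal L\ge\zeta/(3+\zeta)$. To see this,
differentiate $\zeta\cosh\zeta-\sinh\zeta-\zeta^2\sinh\zeta/(3+\zeta)$ and use
$\zeta\coth\zeta\le1+\zeta$. Since $\cosh\zeta\ge\sinh\zeta$ and
$\kappa\pm1=de^{\pm s}/\zeta$, we obtain
\[
 \mathcal Dh\ge G_{M,N}\,d^2\,\Gamma,\qquad
 G_{M,N}=e^{-s-cu}\frac{\sinh\zeta}\zeta,\qquad
 \Gamma=\frac{d^2e^s}{3+\zeta}-2(c-g).
\]

\emph{Terms with $N=0$.} Here $c=d$. If $M=1$, then $c=g$ and $\Gamma>0$. If
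$M\ge2$, then $d\ge2\pi$, and $e^s/(3+\zeta)$ decreases on our range of $s$.
So
\[
 \Gamma\ge\frac{3d^2}{d+3\sqrt3}-2d+2g.
\]
The right side is at least $2g$ when $d\ge4\pi>6\sqrt3$. The only other case
is $M=2$ on the arc, where it exceeds $0.89$. Thus all these terms are
positive. For $M=2$ we have $d^2\Gamma>35$ on the arc, and $d^2\Gamma>990$ on
the axis.

\emph{Terms with $M>N\ge1$.} Here we use $\Gamma\ge-2c$. The function
$\sinh\zeta/\zeta$ increases, $e^{-\zeta}\sinh\zeta/\zeta$ decreases, and
$1\le e^s\le\sqrt3$. Therefore
\[
 G_{M,N}\le G_{2,0}\,e^{-g[(M^2-4)/\sqrt3+N^2]}.
\]
Each such term occurs eight times, with weight at most $1+\alpha$. The term
$(2,0)$ occurs four times, with weight $1+\alpha$. It remains to compare
\[
 4\sum_{M>N\ge1}cd^2\,e^{-g[(M^2-4)/\sqrt3+N^2]}
\]
with $35$ and $990$. On the arc, where $M\equiv N\pmod2$, the term $(3,1)$ is
below $22.2$. On the axis, the term $(2,1)$ is below $242$. In both cases the
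other terms add up to less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
We have $F_\alpha=(1-\alpha)F_0+\alpha F_1$. By symmetry, $i$ is a critical
point of $\Ec_\alpha$. So $F_\alpha(1)$ is a positive multiple of
$\partial_x^2\Ec_\alpha(i)$ on the arc, and of $\partial_y^2\Ec_\alpha(i)$ on
the axis. By \eqref{eq:second}, its sign is that of $\alpha-\alpha_b$ on the
arc and of $\alpha_c-\alpha$ on the axis, and $0<\alpha_b<\alpha_c<1$.

On the arc, Theorem~A gives $F_0(2/\sqrt3)=0$. By Lemma~\ref{lem:convex},
$F_0<0<F_1$ on $[1,2/\sqrt3)$, and $F_\alpha(2/\sqrt3)>0$. If
$\alpha\ge\alpha_b$, then $F_\alpha>0$ for $u>1$. If $\alpha<\alpha_b$, then
$F_\alpha$ has exactly one zero, which is interior and is the minimizer. It
moves strictly to the left as $\alpha$ grows, and tends to $2/\sqrt3$ as
$\alpha\to0$. This proves (i) and the claims on $\varphi_\alpha$.

On the axis, \eqref{eq:centered} and Theorem~A give $F_1(2/\sqrt3)=0$. So
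$F_1<0<F_0$ on $[1,2/\sqrt3)$, and the same reasoning settles
$1\le y\le\sqrt3$. For $y>\sqrt3$, both theta functions in
\eqref{eq:centered} are larger than at $y=\sqrt3$, by Lemma~\ref{lem:theta}
and Theorem~A.
\end{proof}

\section{Comparison with $E_\alpha(e^{i\pi/3};1/3,1/3)$}\label{sec:tri}

This section deals with the complementary case $k\ge0.98$. We write
$q=e^{-2\pi/\sqrt3}$ and $p^*=(1,1,1)/\sqrt3$, so that
$\Phi_\alpha(p^*)=(6-3\alpha)q$.

\begin{theorem}\label{thm:tri}
Let $0<\alpha\le3/8$. If a minimizer of $E_\alpha$ has reduced $z$ with
$y\le1.13$ and $k\ge0.98$, then $z=\rho$ and $(a,b)\equiv\pm(1/3,1/3)$.
\end{theorem}

The first lemma removes the displacement and all but six lattice vectors. The
second minimizes what is left.

\begin{lemma}[Reduction to the first shell]\label{lem:shell}
Let $0<\alpha\le3/8$, and let $z$ be reduced with $y\le1.13$ and $k\ge0.98$.
Then $X_1<1/3$, and
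\[
 E_\alpha(z;a,b)-\Eh_\alpha\ge\Phi_\alpha(p)-\Phi_\alpha(p^*).
\]
The inequality is strict unless $z=\rho$ and $(a,b)\equiv\pm(1/3,1/3)$.
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} Put $S=p_1+p_2+p_3\ge\sqrt3$ and
\[
 t=e^{-2\pi S/3}\le q,\qquad \eta=\log(q/t),\qquad Y_j=X_j/\sqrt t.
\]
Then $Y_1Y_2Y_3=1$, so the mean $\bar Y$ of the $Y_j$ is at least $1$. With
$\omega_j=e^{i\tau_j}$, set
\[
 V=\sum_jY_j^3-3,\quad D^2=\sum_{j<l}(Y_j-Y_l)^2,\quad
 \Xi=\sum_jY_j\omega_j,\quad \chi=\sum_j\omega_j.
\]
We claim that
\begin{equation}\label{eq:sizes}
 \eta\le\frac16,\quad Y_j\le\frac73,\quad \eta\le\frac V{32},\quad
 D^2\le\frac23V,\quad \bar Y|\chi|\le|\Xi|+D.
\end{equation}
From $k\ge0.98$ we get $p_2-p_1\le\frac1\pi\log\frac{100}{49}<0.23$. Hence
\[
 S=y+\frac3{4y}+\frac y4(p_2-p_1)^2<1.81,
\]
which gives $\eta\le1/6$ and $\sqrt t>1/7$. By \eqref{eq:AB}, $X_1<1/3$, so
$Y_j\le7/3$. Next, $\sum_{j<l}(p_j-p_l)^2=2S^2-6\ge4\sqrt3(S-\sqrt3)$. Thus
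\[
 6\sqrt3\,\pi\eta\le\sum_{j<l}\log^2\frac{Y_j}{Y_l}
 \le\sum_{j<l}\frac{(Y_j-Y_l)^2}{Y_jY_l}
 =\sum_{j\ne l}Y_j^2Y_l-6\le V,
\]
where the last step is Schur's inequality. The fourth bound follows from
$V=\frac32\bar YD^2$, and the fifth from $\sum_j|Y_j-\bar Y|\le D$.

\emph{Step 2: the first two shells.} Group the terms of \eqref{eq:selling} by
$N=\frac12\sum_jm_j^2$, which takes the values $0,1,3,4,7,\dots$. The term
$N=0$ is $1+\alpha$. The six terms with $N=1$ add up to
\begin{equation}\label{eq:shell1}
 \Phi_\alpha(p)+\alpha t|\Xi|^2.
\end{equation}
The six terms with $N=3$ come from the permutations of $\pm(2,-1,-1)$. With
$\xi_j=Y_j\omega_j$ and $\varpi=\xi_1\xi_2\xi_3=\omega_1\omega_2\omega_3$,
their sum is
\[
 2t^3\Bigl(\sum_jY_j^3
 +\alpha\operatorname{Re}\Bigl(\bar\varpi\sum_j\xi_j^3\Bigr)\Bigr).
\]
Now we factor:
\[
 \sum_j\xi_j^3=3\varpi+\Xi W,\qquad
 W=\Xi^2-3\varpi\sum_j\bar\omega_j/Y_j.
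\]
The numbers $1/Y_j$ are the pairwise products of the $Y_j$. Their mean is at
most $\bar Y^2$, and their absolute deviations from it add up to at most
$\frac73D$. So \eqref{eq:sizes} gives
\[
 |W|\le7|\Xi|+3\bar Y^2|\chi|+7D\le14(|\Xi|+D).
\]
Hence $2|\Xi W|\le812|\Xi|^2+D^2/4$, and the terms with $N=3$ add up to at
least
\begin{equation}\label{eq:shell2}
 6(1+\alpha)t^3+2t^3V-\alpha t^3\bigl(812|\Xi|^2+D^2/4\bigr).
\end{equation}

\emph{Step 3: the later shells.} The points $\omega_j$ cut the unit circle
into arcs of lengths $2\pi/3+\epsilon_j$, with $\sum_j\epsilon_j=0$. We first
show that
\begin{equation}\label{eq:eps}
 |\epsilon|^2:=\sum_j\epsilon_j^2\le\frac{8\pi^2}3|\chi|^2.
\end{equation}
Let $\gamma=2\pi/3+\epsilon_{\max}$ be the longest arc. If $\gamma\le\pi$,
then $|\chi|\ge1-2\cos(\gamma/2)\ge\frac{\sqrt3}2\epsilon_{\max}$ by
convexity, so $|\epsilon|^2\le6\epsilon_{\max}^2\le8|\chi|^2$. If
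$\gamma>\pi$, the three points lie in a half-circle, and projecting on the
middle one gives $|\chi|\ge1$. As $|\epsilon|^2\le8\pi^2/3$ always holds,
\eqref{eq:eps} follows.

Let $w^*_\m$ be the weight $1+\alpha\cos\langle\m,\tau\rangle$ at
$(a,b)=(1/3,1/3)$. It equals $1+\alpha$ if $3\mid N$, and $1-\alpha/2$
otherwise. In particular,
\begin{equation}\label{eq:064}
 \sum_{N(\m)\ge4}w^*_\m Nq^{N-3}\le24q+84q^4+\cdots<0.64.
\end{equation}

Consider the three cyclic permutations of a vector $\m$. Their Gaussian
factors have geometric mean $t^N$. When $\epsilon=0$, their phases
$\langle\m,\tau\rangle$ agree modulo $2\pi$ and give the weight $w^*_\m$. In
general the phases differ from this common value by numbers $e_1,e_2,e_3$ with
\[
 e_1+e_2+e_3=0,\qquad e_1^2+e_2^2+e_3^2=N|\epsilon|^2.
\]
Indeed, $e_1,e_2,e_3$ are the inner products of one vector of length
$|\epsilon|/\sqrt3$ with three vectors of length $\sqrt{2N}$ at angles
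$2\pi/3$, all in the plane $m_1+m_2+m_3=0$. Moreover
\[
 \frac{d^2}{d\phi^2}\log(1+\alpha\cos\phi)
 =-\frac{\alpha(\alpha+\cos\phi)}{(1+\alpha\cos\phi)^2}\ge-\alpha,
\]
because $\alpha\le(1-\alpha)^2$. By AM--GM and Taylor's formula, the mean of
the three terms is therefore at least
\[
 w^*_\m t^Ne^{-\alpha N|\epsilon|^2/6}
 \ge w^*_\m t^N\bigl(1-\alpha N|\epsilon|^2/6\bigr).
\]
Use \eqref{eq:eps}, \eqref{eq:064} and $|\chi|^2\le9|\Xi|^2+\frac98D^2$. The
terms with $N\ge4$ then add up to at least
\begin{equation}\label{eq:shell3}
 \sum_{N(\m)\ge4}w^*_\m t^N-\alpha t^3\bigl(26|\Xi|^2+3.2D^2\bigr).
\end{equation}

\emph{Step 4: summation.} Let $T(t)=\sum_{N(\m)\ge3}w^*_\m t^N$. Then
$\Eh_\alpha=1+\alpha+\Phi_\alpha(p^*)+T(q)$. By \eqref{eq:sizes} and
\eqref{eq:064},
\[
 T(q)-T(t)\le6(1+\alpha)t^3(e^{3\eta}-1)+0.64\,\eta q^3
 \le33.3\,\eta t^3\le1.05\,t^3V.
\]
Add \eqref{eq:shell1}, \eqref{eq:shell2} and \eqref{eq:shell3}. Since
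$t^{-2}\ge q^{-2}>1400$ and $3.5\,\alpha D^2\le\frac78V$, we obtain
\[
 E_\alpha-\Eh_\alpha\ge\Phi_\alpha(p)-\Phi_\alpha(p^*)
 +t^3\bigl(0.07\,V+500\,\alpha|\Xi|^2\bigr).
\]
The last term vanishes only if $z=\rho$ and $\omega_1+\omega_2+\omega_3=0$.
The second condition means $(a,b)\equiv\pm(1/3,1/3)$.
\end{proof}

Let $\mathcal K$ be the set of all $p\in\R^3$ with
$p_1p_2+p_2p_3+p_3p_1=1$ such that each $X_j=e^{-\pi p_j}$ is at most $1/3$,
and $0.98X_j$ is at most the sum of the other two. This set is compact and
invariant under permutations.

\begin{lemma}[The first shell]\label{lem:model}
For $0<\alpha\le3/8$ and $p\in\mathcal K$,
\[
 \Phi_\alpha(p)-\Phi_\alpha(p^*)\ge\min\{0,\ 0.003289-0.018994\,\alpha\}.
\]
\end{lemma}

\begin{proof}
Let $p$ minimize $\Phi_\alpha$ on $\mathcal K$, with $X_1\ge X_2\ge X_3$. Then
$0.98\le k\le2$ and
\[
 \Phi_\alpha=2(1+\alpha)X_2X_3+C(k)X_1^2,\qquad
 C(k)=2k-\alpha(1+k^2)\ge C(0.98).
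\]
As $C(0.98)/9>(6-3\alpha)q$, we have $X_1<1/3$. Two cases remain.

\emph{Case 1: $k>0.98$.} Then $p$ is an interior point, and we show that
$p=p^*$. Suppose that $p_j<p_l$, and let $h$ be the third index. Keep
$\lambda=\pi(p_j+p_l)$ fixed, and vary $\delta>0$ in
\[
 \pi p_j=\frac\lambda2-\delta,\qquad \pi p_l=\frac\lambda2+\delta,\qquad
 \pi p_h=\frac{\pi^2+\delta^2}\lambda-\frac\lambda4.
\]
With $X=e^{-\lambda/2}$, we find
\[
 \frac1{\sinh2\delta}\frac{d\Phi_\alpha}{d\delta}
 =2XX_h\frac\delta{\sinh\delta}
 \Bigl(\frac{\tanh\delta}\delta-\frac2\lambda\Bigr)
 +\frac{4\alpha}\lambda X_h^2\frac\delta{\sinh2\delta}-4\alpha X^2.
\]
The bracket is positive, because $\lambda/2>1+\delta$ and
$\tanh\delta>\delta/(1+\delta)$. So each factor that depends on $\delta$ is
positive and strictly decreasing. Any critical point with $\delta>0$ is then
a strict local maximum along this curve, which contradicts minimality.

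\emph{Case 2: $k=0.98$.} Write $\pi p_2=P-\delta$, $\pi p_3=P+\delta$,
$L=\log\cosh\delta$ and $L_0=\log\frac{100}{49}$. Then $\pi p_1=P-L_0-L$, and
the constraint on $p$ reads
\[
 3P^2-2P(L_0+L)=\pi^2+\delta^2.
\]
For $\delta=0$, its positive root is $P_0=2.0671026\ldots$. Let $p^\dagger$ be
the corresponding point. Subtracting the two equations,
\[
 (P-P_0)(3P+3P_0-2L_0)=2PL+\delta^2,\qquad 3P_0-2L_0>4.77.
\]
From $\pi p_1,\pi p_2\ge\log3$ we get
$\pi p_3\le(\pi^2-\log^23)/(2\log3)<4$. So $P<4$ and $\delta<3/2$. Since
$\delta^2/L$ increases with $\delta$, we have $\delta^2\le2.64L$. Also
$2P+2.64\le0.64(3P+4.77)$. Therefore $P-P_0\le0.64L$.

Now $\Phi_\alpha=e^{-2P}(2+2\alpha+C'\cosh^2\delta)$, where
$C'=4C(0.98)/0.98^2>5.1$. Thus $C'/(2+2\alpha+C')>0.64$, and weighted AM--GM
gives
\[
 \Phi_\alpha(p)\ge e^{-2P+1.28L}(2+2\alpha+C')
 \ge e^{-2P_0}(2+2\alpha+C')=\Phi_\alpha(p^\dagger).
\]
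The values \eqref{eq:corner} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Suppose that the minimizer is not of the stated form. Its parameter $p$ lies
in $\mathcal K$, so the two lemmas give
\[
 E_\alpha(z;a,b)-\Eh_\alpha>\min\{0,\ 0.003289-0.018994\,\alpha\}.
\]
For $\alpha\le0.173$ the right side is $0$, which contradicts minimality. For
$\alpha\ge0.173$ we compare with $z_0=(3+i\sqrt{55})/8$. By
\eqref{eq:values},
\begin{equation}\label{eq:z0}
\begin{aligned}
 \Ec_\alpha(z_0)-\Eh_\alpha&<0.004529-0.026271\,\alpha\\
 &<\min\{0,\ 0.003289-0.018994\,\alpha\},
\end{aligned}
\end{equation}
which is again a contradiction.
\end{proof}

\section{Comparison with $E_\alpha(iy;1/2,1/2)$}\label{sec:rect}

We treat large $\alpha$, and then assemble the proof of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rect}
Let $2/3\le\alpha\le1$, and let $z$ be reduced. Then
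$E_\alpha(z;a,b)\ge\Ec_\alpha(iy)$. Equality holds only if $x=0$ and
$(a,b)\equiv(1/2,1/2)$.
\end{theorem}

\begin{proof}
Write $b=\frac12+\beta$ with $|\beta|\le\frac12$, and let
$H(b)=\sum_ne^{-\pi y(n+b)^2}=y^{-1/2}\vartheta(1/y;b)$. By \eqref{eq:jacobi}
and $H(\frac12)\ge2r^{1/4}$,
\[
 H(b)\ge H(\tfrac12)+8r^{1/4}e^{-\pi/y}\sin^2\pi\beta.
\]
Insert \eqref{eq:jacobi} into \eqref{eq:poisson}, keeping the cosine term only
for $n=0,-1$. These two rows have weights
$w_\pm=e^{-\pi y(1/2\pm\beta)^2}$, and their arguments differ by $x$. Since
$|\sin\pi x|\le|\cos\pi t|+|\cos\pi(t-x)|$ for all $t$, Cauchy--Schwarz gives
\[
 \frac{J(z;a,b)}{\sqrt y\,\vartheta(y;1/2)}
 \ge H(b)+\frac{4r\sin^2\pi x}{w_+^{-1}+w_-^{-1}}
 =H(b)+2r^{5/4}\frac{e^{-\pi y\beta^2}}{\cosh\pi y\beta}\sin^2\pi x.
\]
Put $K=4y^2/3\ge1$. From $\cosh v\le e^{v^2/2}$ and
$\cos^2\pi\beta\le e^{-\pi^2\beta^2}$, we get
\[
 \frac{e^{-\pi y\beta^2}}{\cosh\pi y\beta}\ge e^{-K\pi^2\beta^2}
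 \ge(\cos^2\pi\beta)^K\ge1-K\sin^2\pi\beta.
\]
For $y\ge\sqrt3/2$ we have $Kr<0.066<4e^{-\pi/y}$. So the gain in $H(b)$
absorbs the term with $K$. As $\vartheta(y;1/2)\ge1-2r$, it follows that
\[
 J(z;a,b)-J(iy;\tfrac12,\tfrac12)\ge2\sqrt y\,(1-2r)r^{5/4}\sin^2\pi x.
\]
Together with \eqref{eq:shear}, this gives
\[
 E_\alpha(z;a,b)-\Ec_\alpha(iy)
 \ge\sqrt y\,r^{5/4}\bigl[2\alpha(1-2r)-8.1r^{3/4}\bigr]\sin^2\pi x.
\]
The bracket is positive, because $r<0.066$. Equality therefore forces $x=0$.
In that case $J=\sqrt y\,\vartheta(y;a)H(b)$, and by \eqref{eq:jacobi} each
factor is minimal only at $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\alpha=0$ is Theorem~A. Statements (2) and (3) are part of
Theorem~\ref{thm:curves}. By \eqref{eq:second},
$0.173<\alpha_b<3/8$ and $2/3<\alpha_c<1$.

\emph{The range $2/3\le\alpha\le1$.} Theorems~\ref{thm:rect} and
\ref{thm:curves}(ii) give the stated minimizers. In particular, the centered
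square is the only minimizer at $\alpha=2/3$.

\emph{The range $0<\alpha\le3/8$.} A minimizer satisfies
$E_\alpha\le\Ec_\alpha(i)$ and $E_{2/3}\ge\Ec_{2/3}(i)$. Eliminating $J$ gives
$\theta(1;z)\le\theta(1;i)$, so $y<1.13$ by Lemma~\ref{lem:theta}. By
Theorems~\ref{thm:arc} and \ref{thm:tri}, the minimizer is either
$(\rho;1/3,1/3)$, or the centered configuration on the arc described in
Theorem~\ref{thm:curves}(i). Which one occurs is decided by the sign of
\[
 f(\alpha)=\min_{\pi/3\le\varphi\le\pi/2}\Ec_\alpha(e^{i\varphi})-\Eh_\alpha.
\]
This is a minimum of affine functions, so it is concave on $[0,1]$. It is
positive for small $\alpha>0$, because $\theta(1;\cdot)\ge\theta(1;\rho)$,
$\varphi_\alpha\to\pi/3$, and $J(\rho;\frac12,\frac12)>J(\rho;\frac13,\frac13)$.
By \eqref{eq:z0}, it is negative at $0.173$. Hence $f$ has exactly one zero
$\alpha_a$ in $(0,1]$, and $\alpha_a<0.173$. Moreover $f>0$ on $(0,\alpha_a)$
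and $f<0$ on $(\alpha_a,1]$. This proves (4) and the classification in this
range. In particular, the centered square is the only minimizer at
$\alpha=3/8$.

\emph{The range $3/8\le\alpha\le2/3$.} Fix a configuration that is not
equivalent to the centered square. Then $E_\alpha-\Ec_\alpha(i)$ is affine in
$\alpha$ and positive at both endpoints, so it is positive throughout.

The decimal expansions are obtained in Appendix~\ref{app}.
\end{proof}

\appendix
\section{Numerical values}\label{app}

The series below are evaluated with $|m|,|n|\le3$. On the arc,
$Q_{m,n}\ge\frac{\sqrt3}2\max\{m^2,n^2\}$, so the omitted terms contribute
less than $10^{-12}$. Values are rounded to the last digit shown, unless they
are followed by dots. We have $q=0.02657993$, $\theta(1;i)=1.1803406$ and
$J(\rho;\frac12,\frac12)=0.9468$. Further,
\begin{equation}\label{eq:values}
\begin{aligned}
 \theta(1;\rho)&=1.1595953,& J(\rho;\tfrac13,\tfrac13)&=0.9203714,\\
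 \theta(1;z_0)&=1.1641233,& J(z_0;\tfrac12,\tfrac12)&=0.8941001.
\end{aligned}
\end{equation}
For the two points in Lemma~\ref{lem:model}, $e^{-2P_0}=0.01601539$ and
\begin{equation}\label{eq:corner}
\begin{aligned}
 \Phi_\alpha(p^\dagger)&=0.16276866-0.09873378\,\alpha,\\
 \Phi_\alpha(p^*)&=0.15947960-0.07973980\,\alpha.
\end{aligned}
\end{equation}

At $z=i$, the derivatives $\partial_x^2$ and $\partial_y^2$ multiply the term
$e^{-\pi(m^2+n^2)}$ by $4\pi^2m^2n^2-2\pi m^2$ and by
$\pi^2(m^2-n^2)^2-2\pi n^2$, respectively. This gives
\begin{equation}\label{eq:second}
\begin{aligned}
 \partial_x^2\Ec_\alpha(i)&=-0.29508515+0.79065619\,\alpha,\\
 \partial_y^2\Ec_\alpha(i)&=\phantom{-}1.1181567-1.2079696\,\alpha.
\end{aligned}
\end{equation}
Hence $\alpha_b=0.373215\ldots$ and $\alpha_c=0.925649\ldots$.

It remains to locate the first transition. Put
\[
 \sigma(\varphi)=-\frac{\partial_\varphi\theta(1;e^{i\varphi})}
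 {\partial_\varphi J(e^{i\varphi};\frac12,\frac12)},\qquad
 R(\varphi)=\frac{\theta(1;e^{i\varphi})-\theta(1;\rho)}
 {J(\rho;\frac13,\frac13)-J(e^{i\varphi};\frac12,\frac12)}.
\]
By Theorem~\ref{thm:curves}, $\sigma$ is the inverse of
$\alpha\mapsto\varphi_\alpha$. Where the denominator of $R$ is positive,
$f(\sigma(\varphi))$ has the sign of $R(\varphi)-\sigma(\varphi)$, and
$\alpha_a\le R(\varphi)$. At $\varphi=1.185955$ and $\varphi=1.185956$, this
denominator is $0.0261\ldots$ and $R=0.1723565\ldots$. The values of $\sigma$
there are $0.1723562\ldots$ and $0.172357\ldots$, respectively. Therefore
$\varphi_{\alpha_a}=1.185955\ldots$ and $\alpha_a=0.172356\ldots$.

\begin{thebibliography}{9}

\bibitem{BFS} L. B\'etermin, M. Faulhuber and S. Steinerberger,
\emph{A variational principle for Gaussian lattice sums}, arXiv:2110.06008.

\bibitem{CLZ} Z. Chen, C.-G. Long and S. Zhang,
\emph{Classification of critical points of heat kernels on flat tori and
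Riemann theta functions}, arXiv:2611.19067.

\bibitem{CS} J. H. Conway and N. J. A. Sloane,
\emph{Low-dimensional lattices. VI. Voronoi reduction of three-dimensional
lattices}, Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 55--68.

\bibitem{LW1} S. Luo and J. Wei,
\emph{On minima of sum of theta functions and application to Mueller--Ho
conjecture}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 139--199.

\bibitem{LW2} S. Luo and J. Wei,
\emph{A complete proof of Mueller--Ho conjecture}, arXiv:2610.12203.

\bibitem{Mon} H. L. Montgomery, \emph{Minimal theta functions},
Glasgow Math. J. \textbf{30} (1988), 75--85.

\bibitem{MH} E. J. Mueller and T.-L. Ho,
\emph{Two-component Bose--Einstein condensates with a large number of
vortices}, Phys. Rev. Lett. \textbf{88} (2002), 180403.

\end{thebibliography}

\end{document}
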